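\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{subsection}
\def\O{\mathcal O}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\fg{\mathfrak g}
\def\fp{\mathfrak p}
\def\fm{\mathfrak m}
\def\fu{\mathfrak u}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\la{\lambda}
\def\SW{{}^SW}
\def\SWJ{{}^SW^J}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\df{\operatorname{def}}
\def\sgn{\operatorname{sgn}}
\def\sh#1{\langle #1\rangle}

\begin{document}
\title{BGG resolutions in singular blocks of category $\O_S$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a necessary and sufficient condition for a simple module in an arbitrary integral block of the parabolic category $\O_S$ to have a resolution by direct sums of generalized Verma modules. Every Kostant module, in a sense wider than that of Boe and Hunziker, is shown to have one. For singular blocks of ordinary category $\O$ the condition becomes a count of edges in the Bruhat graph, extending the Carrell--Peterson criterion. In singular parabolic blocks a generalized Verma module can occur more than once in a minimal resolution. One such resolution yields the minimal free resolution of the Freudenthal variety $E_7/P_7\subset\mathbb P^{55}$.
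\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\fp=\fm\oplus\fu$ be the parabolic subalgebra of a complex simple Lie algebra $\fg$ given by a set $S$ of simple roots. Kostant \cite{Kos} computed $H^*(\fu,E)$ for a finite-dimensional simple module $E$. Bernstein, Gelfand and Gelfand \cite{BGG} and Lepowsky \cite{Lep} realized his formula by a resolution of $E$ whose terms are direct sums of generalized Verma modules. We call any such resolution a \emph{BGG resolution}, whatever its multiplicities and its maps.

Boe and Hunziker \cite{BH} asked which simple highest weight modules have a BGG resolution. For a simple module $L_w$ in a regular block they built a complex from the Bruhat interval below $w$, and proved it exact precisely when the Schubert variety of $w$ is rationally smooth. They reached the singular blocks of Hermitian symmetric pairs through the equivalences of Enright and Shelton \cite{ES}. For all other singular blocks they proposed a provisional definition of a Kostant module and a new partial order, the $\Ext^1$-ordering. The existence of resolutions there was left open.

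\subsection{}
This paper treats every $S$ and every set $J$ of singular simple roots. To each simple module $L_w$ we attach a canonical complex $C(w)$, built from the homomorphisms of degree one between generalized Verma modules $N_x$. Let $m_{x,i}$ be the multiplicity of $N_x$ in its $i$-th term. Our main result (Theorem~\ref{SS:main}) is that $L_w$ has a BGG resolution if and only if $C(w)$ is exact, and that this happens if and only if
\begin{equation}\label{E:intro}
\sum_i i\,m_{x,i}=\sum_y\kappa(x,y)\sum_i m_{y,i}\qquad\text{for all }x.
\end{equation}
Here $\kappa(x,y)$ is an explicit signed count of reflections. No Kazhdan--Lusztig polynomial enters the condition.

The numbers $\kappa(x,y)$ also generate the $\Ext^1$-ordering (Section~\ref{SS:order}). We call $L_w$ a \emph{Kostant module} if, for each $i$, no two distinct highest weights of $H^i(\fu,L_w)$ are comparable in this ordering. This includes the Kostant modules of \cite{BH}. We prove that in every block, every Kostant module has a BGG resolution (Theorem~\ref{SS:kostant}).

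\subsection{}
If $S=\varnothing$ or $J=\varnothing$, the converse holds and \eqref{E:intro} can be read from the Bruhat graph. Let $\df_w(u)$ be Deodhar's defect, which vanishes identically exactly when the Schubert variety of $w$ is rationally smooth. Then $L_w$ has a BGG resolution if and only if the alternating sum of $\df_w$ over each coset of $W_J$ is zero (Theorem~\ref{SS:converse}). This decides which simple modules of integral highest weight have a resolution by ordinary Verma modules. In regular blocks it shows that a resolution of any shape forces rational smoothness.

\subsection{}
When $S$ and $J$ are both nonempty, a module with a BGG resolution need not have multiplicity-free cohomology, so the definition in \cite{BH} is too narrow. In Section~\ref{S:subadjoint} we find examples in types $D_4$, $E_6$, $E_7$ and $E_8$. Their resolutions specialize to the minimal free resolutions of four subadjoint varieties. The last of these is the Freudenthal variety $E_7/P_7\subset\mathbb P^{55}$, whose resolution has length $28$. This is the next case after the Cayley plane treated in \cite{BH}, and it does not come from a Hermitian symmetric pair. We have not found it in the literature.

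\subsection{\it Earlier work and limitations}
The closest work is that of Mazorchuk and Mr\dj en \cite{MM}. They construct BGG complexes in singular blocks for $S=\varnothing$ and characterize their exactness by Kazhdan--Lusztig--Vogan polynomials. They also construct BGG complexes for balanced quasi-hereditary algebras. Dhillon \cite{Dhi} studies BGG resolutions in regular blocks of $\O$, and Pand\v zi\'c and Sou\v cek \cite{PS} construct singular ones for Grassmannians.

The proof of Theorem~\ref{SS:kostant} is in the spirit of \cite[Thm.~2.8]{EH2}, and the passage to free resolutions follows \cite{EH1}. Differentiating Kazhdan--Lusztig polynomials at $1$ is an idea of Deodhar \cite{Deo} and of Carrell and Peterson \cite{Car}. The minimal order on a highest weight category appears in \cite{Cou}, and linkage by Jantzen coefficients in \cite{HXZ}. The modules of Section~\ref{S:subadjoint} are among those of Joseph \cite{Jos}; for characters computed from the subregular cell, see \cite{BKK}.

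One question remains open. If $S$ and $J$ are both nonempty, we do not know whether every simple module with a BGG resolution is a Kostant module. In that case the exact criterion \eqref{E:intro} requires the homomorphisms of degree one as input, so it is not a classification by diagrams.

\section{Notation and Preliminaries}

\subsection{\it Notation}
We follow \cite{BH}; for standard facts see \cite{Hum}. Let $\Phi$ be the root system, $W$ the Weyl group, $l$ the length function and $\le$ the Bruhat order. Let $w_S$ be the longest element of $W_S$, and $\SW$ the set of minimal representatives of $W_S\backslash W$. Fix an integral weight $\mu$ with $\mu+\rho$ anti-dominant, and let $J$ be the set of simple roots orthogonal to $\mu+\rho$. The simple modules of the block $\O_S^\mu$ are indexed by
$$\SWJ=\{x\in\SW\mid x<xs_\a\in\SW\text{ for all }\a\in J\}.$$
This set represents the double cosets $W_SuW_J$ for which $W_S\cap uW_Ju^{-1}$ is trivial. For every other double coset the intersection contains a reflection.

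Put $\hat x=w_Sx$. Let $F_x$, $N_x$ and $L_x$ be the simple $\fm$-module, the generalized Verma module (GVM) and the simple $\fg$-module of highest weight $\hat x\cdot\mu$. Let $N_x^\vee$ be the dual of $N_x$, and $P_x$ its projective cover. The block is a highest weight category, so $\Ext^i(N_x,N_y^\vee)$ is $\C$ if $i=0$ and $x=y$, and is zero otherwise. The terms of a BGG resolution are finite direct sums, and we may assume that they lie in the block.

\subsection{\it Kazhdan--Lusztig--Vogan polynomials}
For $x,w\in\SWJ$ put
$$p_{x,w}(v)=\sum_i\dim\Ext^i(N_x,L_w)\,v^i=\sum_i\dim\Ext^i(L_w,N_x^\vee)\,v^i .$$
The coefficient of $v^i$ is the multiplicity of $F_x$ in $H^i(\fu,L_w)$. We have $p_{w,w}=1$, and $p_{x,w}(0)=0$ for $x\ne w$. For $u,y\in W$ let $h_{u,y}=v^{l(y)-l(u)}P_{u,y}(v^{-2})$, where $P_{u,y}$ is the Kazhdan--Lusztig polynomial \cite{KL}. The formula of Soergel \cite{Soe} and Irving \cite{Irv}, in the parabolic form given in \cite[Section~8.2]{BH}, reads
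\begin{equation}\label{E:SI}
p_{x,w}=\sum_{z\in W_J}(-v)^{l(z)}h_{\hat xz,\hat w}.
\end{equation}
We also use the identity \cite{Deo,Car}
\begin{equation}\label{E:Deo}
h'_{u,y}(1)=\sum_{t:\ tu>u}h_{tu,y}(1),
\end{equation}
where $t$ runs over the reflections of $W$.

\subsection{\it Gradings}
The block is the module category of a basic Koszul algebra \cite{BGS,Bac}, which is moreover standard Koszul \cite{ADL,Maz}. We grade $L_x$, $N_x$ and $P_x$ with top in degree $0$, and $N_x^\vee$ with socle in degree $0$. The shift $\sh j$ raises degrees by $j$. Thus $N_x\sh j$ lives in degrees $\ge j$, and $N_x^\vee\sh j$ in degrees $\le j$.

We need two consequences. First, the $i$-th term of the minimal projective resolution of $L_w$ is generated in degree $i$. Second, in the graded category,
\begin{equation}\label{E:pure}
\Ext^i(L_y\sh a,N_x^\vee\sh b)=0\quad\text{unless }b=a+i .
\end{equation}
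In particular, the matrix of graded multiplicities $[N_y:L_x]$ is the inverse of $(p_{x,y}(-v))$. A homomorphism $N_x\to N_y$ has \emph{degree one} if it is a graded map $N_x\sh1\to N_y$.

\subsection{\it A first-order identity}\label{SS:first}
For distinct $x,y\in\SWJ$ define
$$\kappa(x,y)=\sum_t(-1)^{l(z_t)}.$$
The sum is over the reflections $t$ with $\hat x<t\hat x\in W_S\hat yW_J$, and $z_t\in W_J$ is determined by $t\hat x\in W_S\hat yz_t$. Put $\kappa(x,x)=0$. Then $\kappa(x,y)\neq0$ implies $x<y$. Up to sign, $\kappa(x,y)$ is the coefficient of $N_x$ in Jantzen's sum formula for $N_y$ \cite{Jan}; we will not use this.

For a family $f=(f_x)$ of polynomials indexed by $\SWJ$, put
$$(Df)_x=f_x'(1)-\sum_y\kappa(x,y)f_y(1).$$

\begin{lem}
Let $(g_u)_{u\in W}$ be polynomials with $g_{au}(1)=g_u(1)$ for all $a\in W_S$, and let $f_x=\sum_{z\in W_J}(-v)^{l(z)}g_{\hat xz}$. Then
$$(Df)_x=\sum_{z\in W_J}(-1)^{l(z)}\Big(g'_{\hat xz}(1)-\sum_{t:\ t\hat xz>\hat xz}g_{t\hat xz}(1)\Big).$$
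In particular $Dp_{\bullet,w}=0$ for every $w$.
\end{lem}

\begin{proof}
Consider first the reflections $t\in\hat xW_J\hat x^{-1}$. Each $z'\in W_J$ lies above exactly $l(z')$ of its multiples by reflections of $W_J$, and these have the opposite sign. So these $t$ contribute $\sum_{z'}(-1)^{l(z')}l(z')g_{\hat xz'}(1)$ to the right side. Together with the derivative terms, this is $f_x'(1)$.

For any other $t$, the condition $t\hat xz>\hat xz$ says that $t$ raises the weight $\hat x(\mu+\rho)$, so it does not depend on $z$. Such a $t$ contributes $-\chi(t\hat x)$, where $\chi(u)=\sum_z(-1)^{l(z)}g_{uz}(1)$. The function $\chi$ is invariant under $W_S$ on the left and skew under $W_J$ on the right. It therefore vanishes on the double cosets not represented in $\SWJ$, and it equals $(-1)^{l(z)}f_y(1)$ on $W_S\hat yz$. The case $y=x$ does not occur, since $W_S$ cannot raise the $S$-dominant weight $\hat x(\mu+\rho)$. This proves the formula.

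The last statement follows from \eqref{E:SI} and \eqref{E:Deo}.
\end{proof}

\subsection{}\label{SS:certificate}
The identity detects any error in a lower bound for the polynomials $p_{x,w}$.

\begin{lem}
Let $f=(f_x)$ satisfy $f_w=1$ and $p_{x,w}-f_x\in\N[v]$ for all $x$. Then $f=p_{\bullet,w}$ if and only if $Df=0$.
\end{lem}

\begin{proof}
Equality gives $Df=0$ by Lemma~\ref{SS:first}. Conversely, suppose that $Df=0$ and $n=p_{\bullet,w}-f\neq0$. Choose $x$ maximal with $n_x\ne0$. Then $0=(Dn)_x=n_x'(1)$. But $x\neq w$, so $n_x$ has nonnegative coefficients and no constant term. Hence $n_x'(1)>0$, a contradiction.
\end{proof}

\section{Definition of Kostant modules}

\subsection{\it The $\Ext^1$-ordering}\label{SS:order}
Let $\preceq$ be the partial order on $\SWJ$ generated by the relations $x\preceq y$ for $[N_y:L_x]\ne0$. It is contained in the Bruhat order. By BGG reciprocity, the kernel of $P_x\to N_x$ is filtered by modules $N_y$ with $y\succ x$. This and duality give the following fact.
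\begin{equation}\label{E:max}
\begin{gathered}
\text{If $M$ has no composition factor $L_y$ with $y\succ x$, then}\\
\Hom(N_x,M)=\Hom(P_x,M)\ \text{ and }\ \dim\Hom(M,N_x^\vee)=[M:L_x].
\end{gathered}
\end{equation}

\begin{prop}
Each of the following relations on pairs $x<y$ generates $\preceq$:
$$\Ext^1(L_x,L_y)\ne0,\qquad \Hom(N_x,N_y)\ne0,\qquad \kappa(x,y)\ne0 .$$
If $y$ covers $x$ in $\preceq$, then every homomorphism $N_x\to N_y$ has degree one, and
$$\dim\Ext^1(L_x,L_y)=\dim\Hom(N_x,N_y)=\kappa(x,y)>0 .$$
\end{prop}

\begin{proof}
By induction on $i$, using the kernel of $P_x\to N_x$, the condition $\Ext^i(N_x,L_y)\neq0$ implies that there is a chain $x=x_0\prec\dots\prec x_i=y$. So the matrix $P(v)=(p_{x,y})$ lies in the incidence algebra of $\preceq$. By Lemma~\ref{SS:first}, so does $(\kappa(x,y))=P'(1)P(1)^{-1}$. Also $\Ext^1(L_x,L_y)\simeq\Ext^1(N_x,L_y)$ for $x<y$. Hence all three relations are contained in $\prec$.

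Now let $y$ cover $x$. Then $p_{x,y}=nv$ with $n=\dim\Ext^1(L_x,L_y)$, and so $\kappa(x,y)=n$. Inverting $P(-v)$ shows that $L_x$ occurs $n$ times in $N_y$, always in degree one. In particular $n>0$. Finally, \eqref{E:max} applied to the radical of $N_y$ gives $\dim\Hom(N_x,N_y)=n$.
\end{proof}

Thus $\preceq$ is the order generated by first extensions, which is the order drawn in \cite[Section~8.5]{BH}. We keep the name $\Ext^1$-ordering. The proposition computes it from the Weyl group alone.

\subsection{}\label{SS:def}
We can now state our definition.

\begin{defn}
The simple module $L_w$ is a \emph{Kostant module} if no $H^i(\fu,L_w)$ contains two summands $F_x$ and $F_y$ with $x\prec y$.
\end{defn}

\begin{rem}
In \cite{BH}, $H^i(\fu,L_w)$ is required to be the multiplicity-free sum over one rank of a graded interval, in either the Bruhat ordering or the $\Ext^1$-ordering. Both versions imply our condition. We do not require an interval, and we allow multiplicities.
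\end{rem}

\section{Generalized Bernstein--Gelfand--Gelfand resolutions}

\subsection{\it The canonical complex}\label{SS:complex}
Fix $w$ and put $Z_0=L_w$. Given a graded module $Z_i$ living in degrees $\ge i$, let $M_{x,i}$ be the space of graded maps $N_x\sh i\to Z_i$. Define
$$C_i=\bigoplus_xM_{x,i}\otimes N_x\sh i,\qquad d_i\colon C_i\to Z_i\ \text{ (evaluation)},\qquad Z_{i+1}=\ker d_i .$$
The map $d_i$ is injective in degree $i$, so $Z_{i+1}$ lives in degrees $\ge i+1$ and the construction continues. We obtain a complex $C(w)$ with $C_0=N_w$, augmented by $L_w$. Put
$$m_{x,i}=\dim M_{x,i},\qquad m_x=\sum_im_{x,i}v^i .$$

For $i\ge1$, an element of $M_{x,i}$ is a map of degree one from $N_x$ to $C_{i-1}$ that is killed by $d_{i-1}$. So $C(w)$ depends only on the maps of degree one between GVMs and on their pairwise compositions. It also follows that
\begin{equation}\label{E:up}
\text{if $m_{x,i}\ne0$ and $i\geq1$, then $m_{y,i-1}\ne0$ for some $y\succ x$.}
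\end{equation}
In particular, $C(w)$ is bounded and $m_w=1$.

\begin{lem}
We have $p_{x,w}-m_x\in\N[v]$ for all $x$. The complex $C(w)$ is a resolution of $L_w$ if and only if $m_x=p_{x,w}$ for all $x$.
\end{lem}

\begin{proof}
Complete the augmentation to a triangle $K\to C(w)\to L_w$ in the graded derived category. The homology $H_j(K)=Z_{j+1}/d_{j+1}(C_{j+1})$ lives in degrees $\ge j+1$. By \eqref{E:pure}, $\Ext^{i-j}(H_j(K),N_x^\vee\sh i)=0$ for all $j$. Hence $\Ext^i(K,N_x^\vee\sh i)=0$, and the map
$$\Ext^i(L_w,N_x^\vee\sh i)\to\Ext^i(C(w),N_x^\vee\sh i)=M_{x,i}^*$$
is surjective. This proves the inequality.

Both $\Ext^i$ groups vanish for all other shifts of $N_x^\vee$. So equality holds for all $x$ exactly when $\Ext^*(K,N_x^\vee\sh b)=0$ for all $x$ and $b$. The modules $N_x^\vee\sh b$ generate the bounded derived category, so this means that $K=0$.
\end{proof}

\subsection{\it Existence of BGG resolutions}\label{SS:main}
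The canonical complex is the only candidate that needs to be tested.

\begin{thm}
Let $L_w$ be a simple module in any block $\O_S^\mu$. The following are equivalent.
\begin{enumerate}
\item[(a)] $L_w$ has a resolution by direct sums of generalized Verma modules.
\item[(b)] $C(w)$ is a resolution of $L_w$.
\item[(c)] $m_{x,i}$ is the multiplicity of $F_x$ in $H^i(\fu,L_w)$, for all $x$ and $i$.
\item[(d)] The numbers $m_{x,i}$ satisfy \eqref{E:intro}.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (b) and (c) are equivalent by Lemma~\ref{SS:complex}. Condition (d) says that $Dm=0$, so it is equivalent to (c) by Lemmas~\ref{SS:complex} and~\ref{SS:certificate}. Clearly (b) implies (a).

Assume (a), and let $(B,d)$ be a BGG resolution. It need not be graded. A nonzero endomorphism of a GVM is an isomorphism. After splitting off contractible summands, one degree at a time, we may therefore assume that $d$ has no nonzero component between isomorphic summands. Then $\Hom(B,N_x^\vee)$ has zero differential, so
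$$\Hom(B_i,N_x^\vee)=\Ext^i(L_w,N_x^\vee).$$
In particular $B$ is bounded and $B_0=N_w$.

Grade $B_i$ so that it is generated in degree $i$. Then $d=\sum_{k\ge0}d^{(k)}$, where $d^{(k)}$ raises degrees by $k$. Taking the lowest component of $d^2=0$ shows that $B^0=(B,d^{(0)})$ is a graded complex. We claim that it is still a resolution of $L_w$.

Let $Q$ be the minimal graded projective resolution of $L_w$. Lift the identity of $L_w$ to an ungraded chain map $\varphi\colon Q\to B$. The module $Q_i$ is generated in degree $i$, and $B_i$ lives in degrees $\ge i$. So $\varphi=\sum_{k\ge0}\varphi^{(k)}$, and $\varphi^{(0)}\colon Q\to B^0$ is a chain map.

Every homomorphism $\xi\colon B_i\to N_x^\vee$ is a graded map to $N_x^\vee\sh i$, which vanishes in degrees $>i$. Hence $\xi\varphi=\xi\varphi^{(0)}$. Thus $\varphi^{(0)}$ induces the same map on $\Ext^*(-,N_x^\vee)$ as $\varphi$, and this map is an isomorphism. As this holds for all $x$, the map $\varphi^{(0)}$ is a quasi-isomorphism. The claim follows.

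It remains to identify $B^0$ with $C(w)$. Suppose that they agree in homological degrees $<i$. Then $B_i$ maps onto $Z_i$, and this map factors through $d_i\colon C_i\to Z_i$. Its kernel is the image of $B_{i+1}$, so it is bijective in degree $i$. Since $d_i$ is injective in degree $i$, the map $B_i\to C_i$ is bijective on generators. It is therefore an isomorphism, and (b) follows by induction.
\end{proof}

\subsection{\it Kostant modules}\label{SS:kostant}
For a Kostant module, the terms of the resolution can be found without knowing any maps.

\begin{thm}
Every Kostant module $L_w$ in any block $\O_S^\mu$ has a BGG resolution. Each $N_x$ occurs in at most one term of $C(w)$, say $n_x$ times in degree $r(x)$. We have $n_w=1$ and $r(w)=0$. For $x\ne w$,
$$n_x\neq0\iff\sum_y\kappa(x,y)\,n_y\neq0,$$
and in that case
$$r(x)=1+\max\{r(y)\mid y\succ x,\ n_y\ne0\},\qquad r(x)\,n_x=\sum_y\kappa(x,y)\,n_y .$$
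\end{thm}

\begin{proof}
Suppose that $d_j\colon C_j\to Z_j$ is surjective for all $j<i$. A graded map from $C_j$ to a shift of $N_x^\vee$ vanishes in degrees $>j$, hence on $Z_{j+1}$. Dimension shifting therefore gives
$$\Hom(Z_i,N_x^\vee\sh b)\simeq\Ext^i(L_w,N_x^\vee\sh b)\qquad\text{for all $x$ and $b$.}$$
Let $L_x\sh b$ be a simple quotient of $Z_i$. Then $F_x$ occurs in $H^i(\fu,L_w)$, and $b=i$ by \eqref{E:pure}.

Choose $y\succeq x$ maximal such that $L_y$ is a composition factor of $Z_i$. By \eqref{E:max}, $\Hom(Z_i,N_y^\vee)\ne0$, so $F_y$ also occurs in $H^i(\fu,L_w)$. Since $L_w$ is a Kostant module, $y=x$. By \eqref{E:max} again, every map $P_x\sh i\to Z_i$ factors through $N_x\sh i$. So $d_i$ maps onto the top of $Z_i$, and it is surjective. By induction, $C(w)$ is a resolution.

Now let $N_x$ occur in $C_i$ and $N_y$ in $C_j$, with $x\preceq y$ and $i\le j$. Applying \eqref{E:up} repeatedly gives $y'\succeq y$ with $N_{y'}$ in $C_i$, and $y'\succ y$ if $i<j$. The Kostant condition forces $y'=x$, so $x=y$ and $i=j$. Hence $r$ is well defined and strictly decreasing along $\prec$. The formula for $r(x)$ follows from \eqref{E:up}, and the remaining statements follow from \eqref{E:intro}.
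\end{proof}

\section{Singular Blocks and the Bruhat Graph}

\subsection{\it Defects}\label{SS:defects}
Fix $w\in\SWJ$. For $u\le\hat w$, Deodhar's defect is
$$\df_w(u)=\#\{t\mid u<tu\le\hat w\}-\big(l(\hat w)-l(u)\big),$$
where $t$ runs over reflections. Put $\df_w(u)=0$ if $u\not\le\hat w$. The Carrell--Peterson criterion \cite{Car} says that the Schubert variety of $w$ is rationally smooth if and only if $\df_w=0$. Define
$$\Sigma_w=\{x\in\SWJ\mid x\le w,\ \text{and } xs_\a\not\le w\text{ for all }\a\in J\}.$$

\begin{thm}
For any $S$ and $J$, the following are equivalent.
\begin{enumerate}
\item[(a)] $F_x$ occurs in $H^i(\fu,L_w)$ only if $i=l(w)-l(x)$.
\item[(b)] For all $i$, $H^i(\fu,L_w)$ is the multiplicity-free sum of the $F_x$ with $x\in\Sigma_w$ and $l(x)=l(w)-i$.
\item[(c)] $\displaystyle\sum_{z\in W_J}(-1)^{l(z)}\df_w(\hat xz)=0$ for all $x\in\SWJ$.
\end{enumerate}
If they hold, then $L_w$ is a Kostant module.
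\end{thm}

\begin{proof}
Let $g_u=v^{l(\hat w)-l(u)}$ for $u\le\hat w$, and $g_u=0$ otherwise. This is the top term of $h_{u,\hat w}$. Form $f_x$ as in Lemma~\ref{SS:first}. By \eqref{E:SI}, $f_x$ is the term of degree $l(w)-l(x)$ in $p_{x,w}$. So $p_{x,w}-f_x\in\N[v]$, and (a) says that $f=p_{\bullet,w}$.

For $x\le w$, the set $\{z\in W_J\mid xz\le w\}$ has a greatest element by Deodhar's lemma \cite[Lemma~4.4]{LS}. It is therefore a Bruhat interval. Its alternating sum vanishes unless it has a single element. Hence $f_x=v^{l(w)-l(x)}$ for $x\in\Sigma_w$, and $f_x=0$ otherwise. This proves that (a) and (b) are equivalent.

By Lemma~\ref{SS:first}, the sum in (c) is $-(Df)_x$. So (a) and (c) are equivalent by Lemma~\ref{SS:certificate}. Finally, distinct elements of equal length are incomparable, so (a) implies that $L_w$ is a Kostant module.
\end{proof}

\subsection{\it Maps of degree one}\label{SS:degreeone}
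To obtain a converse we must know that $C(w)$ is graded by length.

\begin{lem}
Suppose that $S=\varnothing$ or $J=\varnothing$. If there is a nonzero map $N_x\to N_y$ of degree one, then $l(y)=l(x)+1$.
\end{lem}

\begin{proof}
Let $S=\varnothing$. By the theorems of Verma and Bernstein--Gelfand--Gelfand, a nonzero map $N_x\to N_y$ is a composition of $l(y)-l(x)$ maps, each between elements whose lengths differ by one. Each of these has degree one by Proposition~\ref{SS:order}. So the composition has degree $l(y)-l(x)$.

Now let $J=\varnothing$. We use the graded wall-crossing functor $\theta_s$ of a simple reflection $s$, with its natural map $\mathrm{Id}\sh1\to\theta_s$ \cite{Str}. It is exact, and it has the following standard properties. If $us\notin\SW$, then $\theta_sN_u=0$. If $us<u$, then $\theta_sN_u$ has simple top $L_{us}$ in degree $0$, and there is an exact sequence
\begin{equation}\label{E:wall}
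0\to N_u\sh1\to\theta_sN_u\to N_{us}\to0 .
\end{equation}

Let $f\colon N_x\sh1\to N_y$ be a counterexample with $l(y)$ minimal, and choose $s$ with $ys<y$. By \eqref{E:wall} for $y$, we have $\theta_sf\ne0$. Hence $xs\in\SW$.

Since $L_x$ occurs in degree one of $N_y$, the polynomial $p_{x,y}$ has a linear term. If $xs>x$, then $p_{x,y}=v\,p_{xs,y}$, which has no linear term because $xs\neq y$. So $xs<x$.

By \eqref{E:wall}, $f$ induces a map $N_{xs}\sh1\to N_{ys}$. This map is zero by the minimality of $y$. So $\theta_sf$ is a nonzero graded map $\theta_sN_x\sh1\to N_y\sh1$. Its source is generated by $L_{xs}$ in degree one, and the degree one part of its target is $L_y$. As $xs\ne y$, this is impossible.
\end{proof}

\subsection{\it The criterion}\label{SS:converse}
We can now settle both extreme cases.

\begin{thm}
Suppose that $S=\varnothing$ or $J=\varnothing$. The following are equivalent.
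\begin{enumerate}
\item[(a)] $L_w$ has a BGG resolution.
\item[(b)] $L_w$ is a Kostant module.
\item[(c)] $\displaystyle\sum_{z\in W_J}(-1)^{l(z)}\df_w(\hat xz)=0$ for all $x\in\SWJ$.
\end{enumerate}
In that case $C(w)$ contains each $N_x$ with $x\in\Sigma_w$ exactly once, in degree $l(w)-l(x)$, and no other GVM.
\end{thm}

\begin{proof}
By Lemma~\ref{SS:degreeone} and induction on $i$, the condition $m_{x,i}\ne0$ implies $i=l(w)-l(x)$. If (a) holds, then Theorem~\ref{SS:main} gives condition (a) of Theorem~\ref{SS:defects}. That theorem then gives (c) and the last statement. It also shows that (c) implies (b), and (b) implies (a) by Theorem~\ref{SS:kostant}.
\end{proof}

\begin{ex}
Let $S=\varnothing$. In type $A_3$, take $J=\{\a_1,\a_3\}$ and $w=3412$. The defect is $1$ at $e$ and at $s_2$, and is $0$ elsewhere. Its alternating sum over $W_J$ is $1$, so $L_w$ has no resolution by Verma modules.

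In type $A_4$, take $w\cdot\mu+\rho=(2,1,2,1,1)$, so that $w=24513$. The Schubert variety is not rationally smooth, because $w$ contains the pattern $3412$. Yet by Jantzen's criterion \cite{Jan}, $L_w$ is a GVM for the Levi subalgebra with blocks of sizes $2,2,1$. It therefore has a resolution by four Verma modules. Here the defects are nonzero but cancel on every coset.
\end{ex}

\section{Minimal Free Resolutions of Subadjoint Varieties}\label{S:subadjoint}

\subsection{\it A semi-regular block}\label{SS:heis}
Let $\fg$ be of type $D_4$, $E_6$, $E_7$ or $E_8$, with Coxeter number $h$ and highest root $\theta$. Normalize the form so that $(\theta,\theta)=2$. Let $S$ consist of all simple roots except the one, $\a_k$, that is not orthogonal to $\theta$. Let $\a=\a_c$ be the simple root at the branch node, and put $\la=\rho-\omega_c$. This weight is dominant, and it is singular only at $\a$.

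In this section we index modules starting from the dominant weight. The map $y\mapsto\b=y^{-1}\theta$ is a bijection $\SW\to\Phi$. For a node $t$, we have $y<ys_t\in\SW$ exactly when $(\b,\a_t)>0$. So the GVMs of infinitesimal character $\la$ correspond to the roots $\b$ with $(\b,\a)>0$. Write $N_\b$ and $F_\b$ for the modules of highest weight $y\la-\rho$.

For each node $a$, let $u_a=s_a\cdots s_c$ be the product along the path from $a$ to $c$. Applying these reflections one at a time gives $u_k\la-\rho=-\frac h6\theta$. Let $L$ be the simple module with this highest weight.

Let $\Phi^\natural$ be the set of roots orthogonal to $\a$, and let $\rho^\natural$ be half the sum of its positive roots. For $(\b,\a)>0$ put
$$r(\b)=\tfrac h2-1-(\rho^\natural,\b)-\tfrac12\sgn(\rho^\natural,\b),\qquad\text{with }\sgn0=0 .$$

\begin{thm}
The module $L$ is a Kostant module. It has a BGG resolution of length $h-2$ with terms
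$$C_i=\bigoplus_{(\b,\a)>0,\ r(\b)=i}N_\b^{\oplus(\b,\a)} .$$
In particular, the middle term is $C_{h/2-1}=N_\a\oplus N_\a$.
\end{thm}

The proof occupies the next two subsections.

\subsection{\it The subregular cell}
Let $H_y$ and $\underline H_y=\sum_uh_{u,y}H_u$ be the standard and Kazhdan--Lusztig bases of the Hecke algebra, and put $s=s_c$. By the inversion formula \cite[Thm.~3.1]{KL}, the $\Ext$-polynomial of the Verma module of highest weight $y\cdot0$ and the simple module of highest weight $u\cdot0$ is obtained from the coefficient of $\underline H_u$ in $H_y$ by the substitution $v\mapsto-v$. For $y<ys$ we have $H_y\underline H_s=H_{ys}+vH_y$. So by \eqref{E:SI}, the polynomial $\sum_i\dim\Ext^i(N_\b,L)v^i$ is obtained in the same way from the coefficient of $\underline H_{u_k}$ in $H_y\underline H_s$.

The left cell of $s$ consists of the elements $u_a$, and its $W$-graph is the Dynkin diagram \cite[Section~3]{Lus}. Let $e_a$ be the image of $\underline H_{u_a}$ in the cell module. After the substitution $v\mapsto-v$, the generator $H_{s_t}$ acts by
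$$T_te_t=-v^{-1}e_t,\qquad T_te_a=ve_a+e_t\ \ (a\text{ adjacent to }t),\qquad T_te_a=ve_a\ \ \text{(otherwise)}.$$
For $y\in\SW$ and $\b=y^{-1}\theta$, let $\varphi_a(\b)$ be the coefficient of $e_k$ in $T_ye_a$. The polynomial we need is $\varphi_c(\b)$. If $(\b,\a_t)>0$, then
\begin{equation}\label{E:game}
\varphi_a(s_t\b)=\begin{cases}-v^{-1}\varphi_t(\b)&\text{if }a=t,\\ v\varphi_a(\b)+\varphi_t(\b)&\text{if $a$ is adjacent to $t$},\\ v\varphi_a(\b)&\text{otherwise}.\end{cases}
\end{equation}

If $(\b,\a_a)=0$, then $ys_a=s_by$ with $\a_b\in S$. Then $T_ye_a$ is an eigenvector of $T_b$ with eigenvalue $-v^{-1}$, so it is a multiple of $e_b$. Hence $\varphi_a(\b)=0$.

\begin{lem}
If $(\b,\a_a)=1$, then $\varphi_a(\b)=v^{r_a(\b)}$, where
$$r_a(\b)=\#\{\g>0\mid(\g,\a_a)=0,\ (\g,\b)=-1\}+\begin{cases}0&\text{if }\b>0,\\1&\text{if }\b<0.\end{cases}$$
\end{lem}

\begin{proof}
We use induction on $l(y)$. The statement is clear for $\b=\theta$. Let $\b'=s_t\b$, with $(\b,\a_t)>0$ and $(\b',\a_a)=1$. Then $a\ne t$.

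Suppose that $a$ is not adjacent to $t$. Then $s_t$ permutes the positive roots orthogonal to $\a_a$ other than $\a_t$, and $\b\neq\a_t$. So $r_a(\b')=r_a(\b)+1$, in agreement with \eqref{E:game}.

Suppose now that $a$ is adjacent to $t$, and put $g=s_ts_a$. Then $g\a_t=\a_a$, and $g$ preserves the sign of every root orthogonal to $\a_t$. There are two cases.

If $(\b,\a_t)=1$, then $(\b,\a_a)=0$. So $\varphi_a(\b')=\varphi_t(\b)$. Moreover $\b'=g\b$ has the same sign as $\b$, so $r_a(\b')=r_t(\b)$.

Otherwise $\b=\a_t$ and $\b'=-\a_t$. Put $\b_0=\a_t+\a_a$, so that $\b=s_a\b_0$. Two applications of \eqref{E:game} give $\varphi_a(\b')=v\varphi_t(\b_0)$. Since $g\b_0=-\a_t$, we also have
\begin{equation}\label{E:turn}
r_a(-\a_t)=r_t(\a_t+\a_a)+1 .
\end{equation}
This completes the induction.
\end{proof}

\subsection{\it Proof of Theorem~\ref{SS:heis}}\label{SS:heisproof}
The simple roots of $\Phi^\natural$ are of two kinds. The first are the simple roots of $\Phi$ orthogonal to $\a$. The second are the three roots $\a+\a_a+\a_b$, where $a$ and $b$ are distinct neighbors of $c$. Indeed, none of these is a sum of two positive roots of $\Phi^\natural$, and their number is $\operatorname{rank}\Phi-1$. It follows that
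\begin{equation}\label{E:height}
(\rho^\natural,\a)=0,\qquad(\rho^\natural,\a_a)=\tfrac12\ \text{ if $a$ is a neighbor of $c$},\qquad(\rho^\natural,\a_a)=1\ \text{ otherwise}.
\end{equation}

Let $(\b,\a)=1$. By \eqref{E:height}, $(\rho^\natural,\b)$ is nonzero and has the sign of $\b$. There are $2h-4$ roots having inner product $1$ with $\a$. Apart from $\b$ and $\a-\b$, half of them are orthogonal to $\b$. Exchanging the roles of $\a$ and $\b$, we see that exactly $h-3$ positive roots of $\Phi^\natural$ are not orthogonal to $\b$. Hence
$$\#\{\g\in\Phi^\natural\mid\g>0,\ (\g,\b)=-1\}=\tfrac{h-3}2-(\rho^\natural,\b).$$
So $r_c(\b)=r(\b)$, and $\varphi_c(\b)=v^{r(\b)}$.

For $\b=\a$, take a neighbor $t$ of $c$. By \eqref{E:game} and \eqref{E:turn},
$$\varphi_c(\a)=v^{r_c(\a+\a_t)+1}+v^{r_t(\a+\a_t)}=v^{r(\a+\a_t)+1}+v^{r(-\a_t)-1}=2v^{h/2-1}.$$

Finally, suppose that $N_\b$ and $N_{\b'}$ are distinct and comparable in the Bruhat order. Then $\pm(\b-\b')$ is a sum of simple roots. It is not a multiple of $\a$, because $|(\b-\b',\a)|\le1$. By \eqref{E:height}, $(\rho^\natural,\b)\ne(\rho^\natural,\b')$, and so $r(\b)\ne r(\b')$. Thus $L$ is a Kostant module, and Theorem~\ref{SS:kostant} gives the resolution. Its length is $h-2$, since $r(\a-\b)=h-2-r(\b)$ whenever $(\b,\a)=1$. \qed

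\subsection{\it Syzygies}\label{SS:syzygies}
The opposite nilradical is a Heisenberg algebra $\fu^-=V\oplus\C z$ with center $\C z$. Let $R=S(V)$, and let $X\subset V^*$ be the cone of highest weight vectors for $\fm'=[\fm,\fm]$. It is the cone over the following subadjoint variety:
$$\begin{array}{c|cccc}
\fg&D_4&E_6&E_7&E_8\\ \hline
\mathbb P(X)&\mathbb P^1\times\mathbb P^1\times\mathbb P^1&\mathrm{Gr}(3,6)&D_6/P_6&E_7/P_7\\
\dim V&8&20&32&56
\end{array}$$
Put $d(\b)=\frac{2h}3-1-(\la,\b)$. This is the amount by which the eigenvalue of $\theta^\vee$ on $F_\b$ lies below its eigenvalue on the highest weight vector of $L$.

\begin{thm}
The $i$-th term of the minimal free resolution of $\C[X]$ over $R$ is, $\fm'$-equivariantly,
$$\bigoplus_{(\b,\a)>0,\ r(\b)=i}\big(F_\b\otimes R(-d(\b))\big)^{\oplus(\b,\a)} .$$
\end{thm}

\begin{proof}
The vectors of $L$ killed by a power of $z$ form a submodule. This submodule is proper, because the highest weight of $L$ is negative on $\theta^\vee$. So $z$ acts injectively on $L$. Each $C_i$ is free over $U(\fu^-)$, and $U(\fu^-)/(z)=R$. Hence $C/zC$ is a free resolution of $L/zL=R/I$, for some ideal $I$. It is minimal, because every differential has its image in $\fu^-C$. It remains to show that $I$ is the ideal of $X$.

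Since $\a$ is conjugate to $\theta$, the system $\Phi^\natural$ has the type of $\fm'$. The roots $\b$ with $(\b,\a)=1$ form the minuscule weight orbit corresponding to $V$. Let $\b_+$ be the highest of them, so that $r(\b_+)=d(\b_+)=0$.

The roots with $r(\b)=1$ are of the form $\b_+-\g$ with $\g$ simple in $\Phi^\natural$, and there is one for each simple factor of $\fm'$. By the list in Section~\ref{SS:heisproof}, $d(\b)=(\la,\g)$ is $1$ or $2$. So $I$ is minimally generated in degrees $\le2$, by as many irreducible $\fm'$-modules as $\fm'$ has simple factors.

In all four cases $S^2V=V^{(2)}\oplus\fm'$, where $V^{(2)}$ is the Cartan square. If $I$ contained $V$ or $V^{(2)}$, then its zero set would contain no highest weight vector and would therefore be $\{0\}$. The projective dimension of $R/I$ would then be $2h-4$, which exceeds $h-2$. So $I$ is generated by $\fm'\subset S^2V$. By a theorem of Kostant \cite[Chap.~10, Section~6.6]{Pro}, these quadrics generate the ideal of $X$.
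\end{proof}

\begin{ex}
In type $D_4$ we recover the known resolution
$$0\to R(-6)\to R(-4)^{9}\to R(-3)^{16}\to R(-2)^9\to R\to\C[X]\to0 .$$
The term of rank $16$ comes from two copies of one GVM.

In type $E_8$ the resolution of the Freudenthal variety has $58$ irreducible summands. The degrees $d(\b)$ for $i\le14$ are as follows.
$$\begin{array}{c|ccccccccc}
i&0&1&2&3&4&5&6&7&8\\ \hline
d&0&2&3&5&6&7,8&8,9&10,10&11,12
\end{array}$$
$$\begin{array}{c|cccccc}
i&9&10&11&12&13&14\\ \hline
d&12,13,13&14,14,15&15,15,16&16,17,17&18,18,18&19,19
\end{array}$$
The remaining degrees follow from the symmetry $(i,d)\mapsto(28-i,38-d)$, which comes from $\b\mapsto\a-\b$. The Betti numbers are given by Weyl's dimension formula for the $E_7$-modules $F_\b$.
\end{ex}

\end{document}
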